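\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Horrocks splitting on toric varieties and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

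\begin{document}
\maketitle

\begin{abstract}
We extend Schreyer's splitting theorem from Segre--Veronese varieties to all polarized smooth projective toric varieties of Picard number at least two. For sufficiently ample polarizations we also prove it on complete flag varieties and on many blow-ups, and we prove a weaker decomposition theorem on every smooth projective variety of Picard number at least two.
\end{abstract}

\section*{Introduction}

A sheaf $\sF$ on an $n$-dimensional variety has \emph{no intermediate cohomology} if $H^i(\sF)=0$ for $0<i<n$. By a theorem of Horrocks \cite{Hor}, a vector bundle on $\PP^n$ none of whose twists has intermediate cohomology is a direct sum of line bundles. Given an ample divisor $H$ on a projective variety, call a line bundle $L$ \emph{ACM} if no $L(kH)$, $k\in\ZZ$, has intermediate cohomology, and consider the condition
\begin{equation}\tag{$*_H$}
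\sF\otimes L\text{ has no intermediate cohomology for every ACM line bundle }L.
\end{equation}
Direct sums of the sheaves $\sO(kH)$ satisfy $(*_H)$. Schreyer \cite{Sch} proved that on a product of at least two projective spaces no other torsion free sheaf does. We extend this to toric varieties, and we replace the multiples of $H$ by an arbitrary ample chain.

\begin{theorem}\label{main}
Let $X$ be a smooth projective toric variety of Picard number at least $2$. Let $S\subset\Pic X$ be a nonempty set such that $s-s'$ or $s'-s$ is ample for any two distinct $s,s'\in S$. A torsion free sheaf $\sF$ is a direct sum of line bundles $\sO(s)$ with $s\in S$ if and only if $\sF\otimes L$ has no intermediate cohomology for every line bundle $L$ such that no $L(s)$, $s\in S$, has intermediate cohomology.
\end{theorem}

For $S=\ZZ H$ this says: {\it on a smooth projective toric variety other than $\PP^n$, and for any ample $H$, condition $(*_H)$ characterizes the direct sums of the sheaves $\sO(kH)$ among torsion free sheaves.} Theorem \ref{path} is a sharper form with fewer vanishing conditions, and Corollary \ref{singular} treats vector bundles on singular toric varieties.

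Other vanishing criteria on products of projective spaces are given in \cite{CM,BM11,Miy}. The closest results on toric varieties are those of Eisenbud, Erman and Schreyer \cite[Theorem 7.2]{EES} for products, of Brown and Sayrafi \cite[Theorem 1.5]{BS} for Picard number two, and of Sayrafi \cite[Theorem 1]{Say} in general. They assume that the whole cohomology table of $\sF$ equals that of a given sum of line bundles forming a nef chain (an ample chain in \cite{Say}). Here only vanishing is assumed, and these three results follow (Remark \ref{nef}).

\begin{example}
On $\PP^{n_1}\times\dots\times\PP^{n_t}$ with $H=(d_1,\dots,d_t)$, our proof uses only the twists $a+kH$ with $-n_j\le a_j<d_j$ for all $j$.

The hypotheses of Theorem \ref{main} are needed. On $\PP^n$ the sheaf $\sO(1)$ satisfies $(*_H)$ for $H=\sO(2)$. On $\PP^1\times\PP^1$ the exact sequence $0\to\sO\to\sO(0,1)^2\to\sO(0,2)\to0$ shows, with $S=\{(0,0),(0,2)\}$, that ``ample'' cannot be replaced by ``nef''.
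\end{example}

One would like to drop the word ``toric'' altogether. This is impossible (Example \ref{counter}), but for sufficiently ample $H$ the theorem holds on every variety up to an error which does not depend on $H$ or on the rank.

\begin{theorem}\label{general}
Let $X$ be a smooth projective variety of Picard number at least $2$, and let $A$ be very ample. There is an integer $c>0$ with the following property. If $H-2cA$ is nef, then every torsion free sheaf satisfying $(*_H)$ has the form
$$\sF\cong\bigoplus_k\sG_k(kH),$$
where the $\sG_k$ are vector bundles such that $\sG_k(cA)$ and $\sG_k^\vee(cA)$ are globally generated.
\end{theorem}

In many cases the $\sG_k$ must be trivial. We say that a statement holds for \emph{sufficiently ample} $H$ if, for some constant $c'$, it holds whenever $H-c'A$ is nef.

\begin{theorem}\label{cases}
Let $X$ be one of the following:
\begin{enumerate}
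\item[(a)] a smooth projective variety with a birational morphism onto the blow-up of $Y$ at a point, where $Y$ is a smooth projective variety of dimension at least $2$ and $\sO_Y$ has no intermediate cohomology;
\item[(b)] the complete flag variety of a semisimple group of rank at least $2$.
\end{enumerate}
For sufficiently ample $H$, a torsion free sheaf on $X$ satisfies $(*_H)$ if and only if it is a direct sum of sheaves $\sO(kH)$.
\end{theorem}

Thus Schreyer's criterion holds, for sufficiently ample $H$, on every rational surface other than $\PP^2$, and on the blow-up at a point of any K3 surface or smooth complete intersection of dimension at least $2$. For a different criterion on blow-ups of the plane see \cite{BM08}. In (b) the restriction on $H$ cannot be removed (Example \ref{counter}). We do not make the constants explicit, nor do we classify all pairs $(X,H)$ for which the criterion holds.

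\section{Preliminaries and Notation}\label{prelim}

We work over an algebraically closed field $K$ of any characteristic. In this section and the next, unless stated otherwise, $X$ is a smooth projective toric variety of dimension $n$, with character lattice $M$, primitive ray generators $u_1,\dots,u_r$ and invariant prime divisors $D_1,\dots,D_r$. The Picard number may be $1$.

We identify $x\in\RR^r$ with the real divisor $\sum x_iD_i$ and write $[x]\in\Pic(X)_\RR$ for its class. The kernel of $x\mapsto[x]$ is $M_\RR$, embedded by $m\mapsto(\langle m,u_i\rangle)_i$. The image of $\RR^r_{\ge0}$ is the effective cone $\Eff$, which is closed and contains no line. Degrees are taken with respect to a fixed ample divisor. Rounding is done coordinatewise, and we put
$$p(x)=n-\dim\operatorname{span}\{u_i\mid x_i\in\ZZ\}.$$

The first lemma is a form of the vanishing theorems of Demazure and of Batyrev and Borisov, cf.\ \cite[Theorem 9.3.5]{CLS}.

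\begin{lemma}\label{vanishing}
The group $H^q(X,\sO(\fl x))$ vanishes
\begin{enumerate}
\item[(a)] for $q>0$ if $[x]$ is nef,
\item[(b)] for $q<p(x)$ if $-[x]$ is nef,
\item[(c)] for $q<n$ if $-[x]$ is nef and big.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m\in M$. Let $\psi$ be the function which is linear on the cones of the fan and has $\psi(u_i)=\langle m,u_i\rangle+x_i$. By \cite[Theorem 9.1.3]{CLS}, the part of weight $m$ of $H^q(\sO(\fl x))$ is $\widetilde H^{q-1}(V,K)$, where $V$ is the full subcomplex of the simplicial complex of the fan on the vertices $u_i$ with $\fl{\psi(u_i)}<0$. These are the vertices with $\psi(u_i)<0$, so $V$ is a deformation retract of $\{\psi<0\}$. In case (a) the function $\psi$ is convex, and this set is convex or empty.

If $-[x]$ is nef, then $\psi(v)=\min_{w\in P}\langle w,v\rangle$ for a polytope $P$, and $C=\{\psi\ge0\}$ is a convex cone. If there is $v\in C$ with $-v\notin C$, then the complement of $C$ is star-shaped about $-v$, and there is no cohomology. Otherwise $C$ is a linear subspace, and there is cohomology only for $q=n-\dim C$. Since $\psi(v)+\psi(-v)\le0$, we then have $\psi=0$ on $C$ and $\psi<0$ elsewhere. So $C$ is spanned by the $u_i$ with $\psi(u_i)=0$. For these $x_i\in\ZZ$, hence $q\ge p(x)$. In case (c) the polytope $P$ has dimension $n$, which forces $C=0$.
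\end{proof}

Next we attach a resolution of the diagonal $\Delta\subset X\times X$ to every class $\xi\in\Pic(X)_\RR$. The construction is a translate of the cellular resolutions of Bayer, Popescu and Sturmfels \cite{BPS} and of Hanlon, Hicks and Lazarev \cite{HHL}. Translated arrangements, with other labels, are used by Anderson \cite{And} and Yang \cite{Yang}, and the corresponding collections of line bundles appear in \cite{Yi}. We include a proof of the version we need.

The hyperplanes $x_i=j$, $j\in\ZZ$, cut the affine space $\Lambda_\xi=\{x\mid[x]=\xi\}$ into bounded, relatively open cells. The lattice $M$ permutes the cells freely with finitely many orbits, and we orient them invariantly. The cell $\sigma$ containing $x$ has dimension $p(x)$, and $\fl\sigma=\fl x$ and $\ce\sigma=\ce x$ depend only on $\sigma$. Regard
$$L_\sigma=\sO(\fl\sigma)\boxtimes\sO(-\ce\sigma)$$
as a sheaf of rational functions on $X\times X$. Then $L_\sigma\subset L_\tau$ whenever $\tau$ is a face of $\sigma$, so the cellular boundary makes $\widetilde\sK=\bigoplus_\sigma L_\sigma$ a complex. The group $M$ acts on it, with $m$ mapping $L_\sigma$ onto $L_{\sigma+m}$ by multiplication with $\chi^{-m}\otimes\chi^m$. The coinvariants form a complex $\sK^\xi$ with terms
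$$\sK^\xi_p=\bigoplus_{\sigma\bmod M,\ \dim\sigma=p}L_\sigma .$$
For a vertex $\tau$, restriction to $\Delta$ gives a map $L_\tau\to\sO_\Delta(\fl\tau-\ce\tau)\subset\sO_\Delta$.

\begin{lemma}\label{diagonal}
With this augmentation $\sK^\xi$ is a resolution of $\sO_\Delta$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be cones of the fan. The sections of $\widetilde\sK$ over the affine chart $U_\alpha\times U_\beta$ are graded by $M\times M$. The monomial $\chi^a\otimes\chi^b$ is a section of $L_\sigma$ if and only if $\sigma$ lies in the polyhedron
$$Q=\{x\in\Lambda_\xi\mid x_i\ge-\langle a,u_i\rangle\text{ for }u_i\in\alpha,\ \ x_i\le\langle b,u_i\rangle\text{ for }u_i\in\beta\}.$$
So the part of degree $(a,b)$ is the cellular chain complex of $Q$, which is empty or contractible.

We claim that $Q\neq\emptyset$ if and only if $a+b\in(\alpha\cap\beta)^\vee$. The condition is clearly necessary. If it holds, we can satisfy the inequalities for the $u_i\in\alpha\cap\beta$, because these vectors are linearly independent. There is an element of $M$ which vanishes on $\alpha\cap\beta$, is positive on the other rays of $\alpha$ and is negative on the other rays of $\beta$. Adding a large multiple of it gives a point of $Q$.

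Hence the complex of sections resolves the span $W$ of the monomials $\chi^a\otimes\chi^b$ with $a+b\in(\alpha\cap\beta)^\vee$. Its terms and $W$ are free $K[M]$-modules, since $M$ permutes their monomial bases freely. Taking coinvariants therefore preserves exactness, and restriction to $\Delta$ identifies the coinvariants of $W$ with $K[(\alpha\cap\beta)^\vee\cap M]=\sO_\Delta(U_\alpha\times U_\beta)$.
\end{proof}

\begin{lemma}\label{monad}
For a coherent sheaf $\sF$ and a class $\xi$ put
$$\sE^{p,q}=\bigoplus_{\sigma\bmod M,\ \dim\sigma=p}H^q(\sF(\fl\sigma))\otimes\sO(-\ce\sigma).$$
There is a complex $\sB$ with $\sB^d=\bigoplus_{q-p=d}\sE^{p,q}$ and $\mathcal H^0(\sB)\cong\sF$ whose differential strictly lowers $p$. The resulting map $\sE^{0,0}\to\sF$ factors through $\bigoplus_\tau H^0(\sF(\fl\tau))\otimes\sO(-\fl\tau)$, where $\tau$ runs over the vertices modulo $M$.
\end{lemma}

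\begin{proof}
As $\sK^\xi$ and $\sO_\Delta$ are flat over the first factor, $\mathrm{pr}_1^*\sF\otimes\sK^\xi$ resolves $\Delta_*\sF$. Push it forward along $\mathrm{pr}_2$, using an affine cover of the first factor. We get a double complex with columns
$$\bigoplus_{\sigma\bmod M,\ \dim\sigma=p}\check C^\bullet(\sF(\fl\sigma))\otimes_K\sO(-\ce\sigma),$$
whose total complex maps quasi-isomorphically to the \v Cech resolution of $\sF$. The columns split, because they come from complexes of vector spaces. By \cite[Lemma 3.5]{EFS}, the total complex is then homotopy equivalent to a complex $\sB$ on the cohomology of the columns, whose differential is a sum of composites each involving the horizontal differential. On the column $p=0$ the equivalence is just the inclusion of cocycles. So $\sE^{0,0}\to\sF$ is induced by the augmentation: it is the inclusion $\sO(-\ce\tau)\subset\sO(-\fl\tau)$ followed by evaluation of sections.
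\end{proof}

\section{Proof of the main result}

Let $\xi\in\Pic(X)_\RR$. We call a coherent sheaf $\sF$
\begin{itemize}
\item \emph{clear at $\xi$} if $H^{p(x)-1}(\sF(\fl x))=0$ for all $x\in\Lambda_\xi$ with $p(x)\ge2$;
\item \emph{positive at $\xi$} if it is a quotient of a finite sum of line bundles $\sO(-\fl x)$ with $x\in\Lambda_\xi$;
\item \emph{negative at $\xi$} if it is a subsheaf of a finite sum of line bundles $\sO(-\ce x)$ with $x\in\Lambda_\xi$.
\end{itemize}
Clearness involves only intermediate cohomology, and it passes to direct summands. Note that $\xi-[\fl x]$ and $[\ce x]-\xi$ lie in $\Eff$ for $x\in\Lambda_\xi$.

The next proposition is a variant of the device used in \cite[Lemma 7.3]{EES}, \cite{BS} and \cite{Say}, where a summand is split off because the whole term of degree $-1$ of a monad vanishes. Here a part of that term is allowed to survive.

\begin{proposition}\label{dichotomy}
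An indecomposable coherent sheaf which is clear at $\xi$ is positive or negative at $\xi$.
\end{proposition}

\begin{proof}
Clearness says that $\sB^{-1}=\sE^{1,0}$ in Lemma \ref{monad}. Since the differential lowers $p$, it maps $\sE^{1,0}$ into $\sE^{0,0}$ and vanishes on $\sE^{0,0}$. Therefore
$$\sF\cong\operatorname{coker}\bigl(\sE^{1,0}\to\sE^{0,0}\bigr)\ \oplus\ \ker\Bigl(\bigoplus_{p\ge1}\sE^{p,p}\to\sB^1\Bigr).$$
If the first summand is zero, $\sF$ is negative. If the second is zero, then $\sE^{0,0}\to\sF$ is onto, and $\sF$ is positive by the last assertion of Lemma \ref{monad}.
\end{proof}

We now let $\xi$ move. Only a line bundle can change sign.

\begin{proposition}\label{crossing}
Let $\Gamma\subset\Pic(X)_\RR$ be connected, and let $\sF$ be an indecomposable coherent sheaf which is clear at every point of $\Gamma$. Then $\sF$ is positive at every point of $\Gamma$, or negative at every point of $\Gamma$, or $\sF\cong\sO(-\xi)$ for some $\xi\in\Gamma\cap\Pic X$.
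\end{proposition}

\begin{proof}
By Proposition \ref{dichotomy}, the sets $\Gamma^+$ and $\Gamma^-$ of points where $\sF$ is positive, respectively negative, cover $\Gamma$. If neither equals $\Gamma$, then by connectedness some $\xi\in\Gamma$ is a limit both of points of $\Gamma^+$ and of points of $\Gamma^-$. Only finitely many classes $[\fl x]$ and $[\ce x]$ occur with $[x]$ near $\xi$, and $\Eff$ is closed. Passing to subsequences, we obtain maps
$$\bigoplus_a\sO(E_a)\twoheadrightarrow\sF\hookrightarrow\bigoplus_b\sO(E'_b)\qquad\text{with}\quad E_a+\xi\in\Eff,\quad-E'_b-\xi\in\Eff.$$
Some component $\sO(E_a)\to\sF\to\sO(E'_b)$ is nonzero, so $E'_b-E_a\in\Eff$. The three classes $E_a+\xi$, $-E'_b-\xi$ and $E'_b-E_a$ add up to zero. Since $\Eff$ contains no line, all three vanish. Thus $\xi$ is integral, and the component is a nonzero endomorphism of $\sO(-\xi)$, hence an isomorphism. So $\sO(-\xi)$ is a summand of $\sF$.
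\end{proof}

\begin{theorem}\label{path}
Let $\Gamma\subset\Pic(X)_\RR$ be a connected set on which the degree is unbounded above and below. A torsion free sheaf which is clear at every point of $\Gamma$ is a direct sum of line bundles $\sO(-\xi)$ with $\xi\in\Gamma\cap\Pic X$. The converse holds if the difference of any two points of $\Gamma$ is nef up to sign.
\end{theorem}

\begin{proof}
We may assume that the sheaf $\sF$ is indecomposable. If it is positive at $\xi$, it receives a nonzero map from a line bundle of degree at least $-\deg\xi$. The degrees of such line bundles are bounded above, because a torsion free sheaf embeds in a sum of line bundles. If $\sF$ is negative at $\xi$, it has a nonzero map to a line bundle of degree at most $-\deg\xi$. These degrees are bounded below, because $\sF$ is a quotient of a sum of line bundles. So only the third case of Proposition \ref{crossing} is possible.

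The converse follows from Lemma \ref{vanishing} (a) and (b), since rounding down commutes with adding an integral divisor and $p$ is unchanged.
\end{proof}

For $X=\PP^n$ and $\Gamma=\RR$ this is Horrocks' theorem.

\medskip\noindent{\it Proof of Theorem \ref{main}.}
The condition is clearly necessary. For sufficiency, note that the elements of $-S$ have distinct integral degrees, and list them in increasing order. Join consecutive elements $t,t'$ by two segments through a point $\eta$ such that $\eta-t$ and $t'-\eta$ are ample. These points $\eta$ form a nonempty open set. As $\dim\Pic(X)_\RR\ge2$, we may choose $\eta$ on no line through two lattice points. If $-S$ has a largest or a smallest element, attach there a ray in an irrational ample, respectively anti-ample, direction. We obtain a path $\Gamma$ of degree unbounded above and below, with $\Gamma\cap\Pic X=-S$, any two distinct points of which differ by an ample class up to sign.

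Let $[x]\in\Gamma$ and $s\in S$. The class $[x]+s$ is zero, ample or anti-ample, so $\sO(\fl x)(s)$ has no intermediate cohomology by Lemma \ref{vanishing} (a) and (c). By hypothesis $\sF(\fl x)$ has none either. Hence $\sF$ is clear along $\Gamma$, and Theorem \ref{path} applies. \qed

\begin{remark}\label{nef}
Suppose only that the differences of elements of $S$ are nef up to sign, and that the torsion free sheaf $\sF$ has $H^i(\sF\otimes L)=0$ whenever $0<i<n$ and $H^i(L(s))=0$ for all $s\in S$. Let $\Gamma$ be the polygonal path through $-S$, prolonged by rays as above. Every $\sO(s)$ is clear along $\Gamma$, hence so is $\sF$, and $\sF$ is a sum of line bundles. The summands of such a sum are determined by the numbers $h^0(\sF\otimes L)$, so we recover the criteria of \cite{EES,BS,Say}.
\end{remark}

\begin{corollary}\label{singular}
Let $X$ be a normal projective toric variety with $\operatorname{rank}\Pic X\ge2$, and let $H$ be an ample Cartier divisor. A vector bundle $\sF$ is a direct sum of sheaves $\sO(kH)$ if and only if $\sF\otimes\sO(D)$ has no intermediate cohomology for every Weil divisor $D$ such that no $\sO(D+kH)$ has intermediate cohomology.
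\end{corollary}

\begin{proof}
Again only sufficiency needs proof. Choose $\Gamma\subset\Pic(X)_\RR$ as above for $S=\ZZ H$, and a projective toric resolution $\pi\colon Y\to X$. The invariant real divisors on $Y$ with class in $\pi^*\Gamma$ are the $\pi^*x$, where $x$ is an invariant $\RR$-Cartier divisor with class in $\Gamma$. We have
$$R\pi_*\sO_Y(\fl{\pi^*x})=\sO_X(\fl x).$$
Indeed, over the chart of a cone $\alpha$ of $X$, the computation in Lemma \ref{vanishing} leads to the set $\alpha\cap\{\psi<0\}$ with $\psi$ linear on $\alpha$. This set is convex, and it is empty exactly when $\psi\ge0$ on the rays of $\alpha$.

By Lemma \ref{vanishing} (a) and (c) on $Y$, no $\sO_X(\fl x+kH)$ has intermediate cohomology. The hypothesis and the projection formula show that $\pi^*\sF$ is clear along $\pi^*\Gamma$. So it is a sum of line bundles $L_j$ with classes in $-\pi^*\Gamma$. Then $\sF=\bigoplus\pi_*L_j$, so each $\pi_*L_j$ is a line bundle with pullback $L_j$. Its class lies in $-\Gamma\cap\Pic X=\ZZ H$.
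\end{proof}

\section{Arbitrary varieties}

From now on $X$ is a smooth projective variety of dimension $n$ and Picard number at least $2$, with canonical sheaf $\omega$ and a very ample divisor $A$. We write $\sF(j)=\sF(jA)$. Degree, slope $\mu$ and Castelnuovo--Mumford regularity refer to $A$. The plan is to project $X$ onto $\PP^n$ and apply Proposition \ref{crossing} there. The following lemma will exclude line bundle summands of the direct image.

\begin{lemma}\label{sections}
For every line bundle $W$ there is a finite set $T_0$ of line bundles such that each nonzero $s\in H^0(W)$ induces a nonzero map $H^i(L)\to H^i(L\otimes W)$ for some $L\in T_0$ and some $0<i<n$.
\end{lemma}

\begin{proof}
The pseudoeffective cone in $N^1(X)_\RR$ is closed and contains no line, and $N^1(X)_\RR\setminus\{0\}$ is connected. So the classes $D$ such that neither $D$ nor $-D$ is pseudoeffective form a nonempty open cone. Choose a divisor $D$ in it with $D^n\ne0$. For $\ell\gg0$ we have $H^0(\sO(\ell D))=H^n(\sO(\ell D))=0$. By Riemann--Roch, $\sum_{0<i<n}h^i(\sO(\ell D))$ is then at least a positive constant times $\ell^n$.

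Let $s\ne0$ have zero divisor $Z$. The kernel of $s$ on $H^i(\sO(\ell D))$ is a quotient of $H^{i-1}(Z,W(\ell D)|_Z)$, which has dimension $O(\ell^{n-1})$ \cite[Example 1.2.33]{Laz}. Thus the subspaces
$$V_\ell=\{s\in H^0(W)\mid s\text{ is zero on }H^i(\sO(\ell D))\text{ for all }0<i<n\}$$
have intersection $0$. As $H^0(W)$ has finite dimension, finitely many of them already have intersection $0$.
\end{proof}

\begin{proposition}\label{window}
For every $e\ge0$ there is a finite set $T$ of line bundles with the following property. If $\sF$ is an indecomposable vector bundle and no $\sF\otimes L$ with $L\in T$ has intermediate cohomology, then $\sF(-e)$ or $\sF^\vee(-e)$ is globally generated.
\end{proposition}

\begin{proof}
Fix a finite morphism $f\colon X\to\PP^n$ with $f^*\sO(1)=\sO(A)$. It is flat. Take $T_0$ from Lemma \ref{sections} for $W=f^!\sO=\omega(n+1)$. Let $N$ be a large integer; the conditions imposed on it below do not depend on $\sF$. Put
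$$T=\{\sO(j)\mid-N-n\le j\le N\}\ \cup\ \{L(j)\mid L\in T_0,\ |j|\le N\}.$$

The bundle $\sE=f_*\sF$ has no summand $\sO(j)$ with $|j|\le N$. Otherwise adjunction would give maps $\sO_X\to\sF(-j)\to W$ whose composite $s$ has trace $1$, so that $s\ne0$. For $L\in T_0$ and $0<i<n$ the map induced by $s$ on $H^i(L)$ would factor through $H^i(\sF\otimes L(-j))=0$, contradicting the choice of $T_0$.

On $\PP^n$ we have $\deg x-n-1<\deg\fl x\le\deg x$, so $\sE$ is clear along the interval $[-N,N]$. By Proposition \ref{crossing}, applied to each indecomposable summand, $\sE=\sE^+\oplus\sE^-$ with $\sE^+$ positive at $-N$ and $\sE^-$ negative at $N$. Thus $\sE^+$ is a quotient of a sum of sheaves $\sO(j)$ with $j\ge N$, and $\sE^-$ is a subsheaf of a sum of sheaves $\sO(j)$ with $j\le-N$. Together with the vanishing of intermediate cohomology this gives
\begin{equation}\label{pm}
\sE^+\text{ is $(-N)$-regular},\qquad H^i(\sE^-(j))=0\ \text{ for }i<n,\ -N-n\le j<N.
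\end{equation}
For $N$ large, $(f_*\sO_X)(N)$ is globally generated, and hence so is $f_*\sO_X\otimes\sE^+$. Since $H^0(\sE^-)=0$, it follows that $\sE^+$ is an $f_*\sO_X$-submodule of $\sE$. We obtain an exact sequence
$$0\to\sF^+\to\sF\to\sF^-\to0\qquad\text{with } f_*\sF^\pm\cong\sE^\pm .$$
The sheaves $\sF^\pm$ have depth $n$ at every closed point, so they are vector bundles, and they also satisfy \eqref{pm}.

To split the sequence we use an observation of Arapura \cite{Ara}. Choose $R\ge1$ such that $\sO_X$ is $R$-regular. If $\sG$ is $k$-regular, then the kernel of the surjection $H^0(\sG(k))\otimes\sO(-k)\to\sG$ is $(k+R)$-regular. This follows from the long exact cohomology sequence and the surjectivity of $H^0(\sG(k))\otimes H^0(\sO(R-1))\to H^0(\sG(k+R-1))$. Hence $\sG$ has a resolution whose $i$-th term is a sum of copies of $\sO(-k-iR)$.

Apply this to $\sF^+$ with $k=-N$. For $N$ large, Serre vanishing gives $H^{q+i}(\omega^{-1}(N-iR-q))=0$ for $q>0$ and $i\ge0$, so $\sF^+\otimes\omega^{-1}$ is $0$-regular. A second application shows that $\sF^+$ has a resolution whose $i$-th term is a sum of copies of $\omega(-iR)$. If $N>(n-1)R$, then by \eqref{pm}
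$$\Ext^{1+i}(\sF^-,\omega(-iR))\cong H^{n-1-i}(\sF^-(iR))^*=0\qquad\text{for }0\le i\le n-1.$$
Since $\Ext^{n+1}(\sF^-,-)=0$, we conclude that $\Ext^1(\sF^-,\sF^+)=0$. So $\sF=\sF^+$ or $\sF=\sF^-$.

In the first case $\sF(-e)$ is globally generated, provided $N\ge e$. In the second case $\sF^\vee\otimes\omega(n+1-N)$ is $0$-regular by \eqref{pm} and Serre duality. Then $\sF^\vee(-e)$ is globally generated, provided $N$ is so large that $\omega^{-1}(N-n-1-e)$ is.
\end{proof}

\noindent{\it Proof of Theorem \ref{general}.}
We use Fujita's vanishing theorem \cite[Theorem 1.4.35 and Remark 1.4.36]{Laz}: a fixed coherent sheaf has no higher cohomology after twisting by a large multiple of $A$ and an arbitrary nef divisor. Applied to $\sO$ and $\omega$, it gives $c_0$ such that a line bundle $L$ has no intermediate cohomology whenever $L-c_0A$ or $-L-c_0A$ is nef.

Choose a bounded set $\Omega\subset N^1(X)_\RR$ containing $0$ such that every translate of $\Omega$ contains the class of a line bundle. Choose $e$ with $eA^n>|\deg w|$ for all $w\in\Omega$, and take $T$ from Proposition \ref{window}. Finally choose $c>0$ such that $(c-c_0)A\pm(L+w)$ is nef for all $L\in T$ and $w\in\Omega$.

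Let $H-2cA$ be nef, and let $I$ be the segment from $cA$ to $H-cA$. For $\xi\in I$ both $\xi-cA$ and $H-cA-\xi$ are nef. If $L'$ is a line bundle with class in $\xi+\Omega$ and $L\in T$, then $L'+L+kH-c_0A$ is nef for $k\ge0$, and $-(L'+L+kH)-c_0A$ is nef for $k<0$. Hence $L'\otimes L$ is ACM.

Let $\sF$ be an indecomposable torsion free sheaf satisfying $(*_H)$. For an ACM line bundle $L$ and $k\gg0$ we have $H^i(\sF\otimes L(-kH))=0$ for all $i<n$. By Serre duality $\mathcal Ext^j(\sF,\omega)=0$ for $j>0$, so $\sF$ is locally free. Proposition \ref{window} now applies to $\sF\otimes L'$ for every $L'$ as above. In particular
\begin{equation}\label{slope}
|\mu(\sF\otimes L')|\ge eA^n .
\end{equation}
After twisting $\sF$ by a multiple of $H$ we may assume $-cA^n\le-\mu(\sF)<\deg H-cA^n$. If $-\mu(\sF)\ge cA^n$, there is $\xi\in I$ of degree $-\mu(\sF)$, and any $L'$ with class in $\xi+\Omega$ violates \eqref{slope}. So $|\mu(\sF)|\le cA^n$.

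The two end points of $I$, and the invariance of $(*_H)$ under twisting by $H$, show that Proposition \ref{window} applies to $\sF(c)$ and $\sF(-c)$. We have $\mu(\sF(c))\ge0\ge\mu(\sF(-c))$, and a globally generated bundle has nonnegative slope. Therefore $\sF(c-e)$ and $\sF^\vee(c-e)$ are globally generated, and so are $\sF(c)$ and $\sF^\vee(c)$. \qed

\begin{lemma}\label{direct}
Let $\pi\colon X\to Y$ be a morphism to a projective variety of dimension $d$ with a very ample sheaf $\sO_Y(1)$, and let $\sG$ be a vector bundle on $X$. If $\sG\otimes\pi^*\sO_Y(j)$ has no higher cohomology for $d+1$ consecutive integers $j$, then $R^q\pi_*\sG=0$ for $q>0$.
\end{lemma}

\begin{proof}
After a twist the integers are $-d,\dots,0$. Suppose that $q>0$ is maximal with $R^q\pi_*\sG\neq0$. Choose $d$ sections of $\sO_Y(1)$ cutting out a finite scheme $Z$ which meets the support of this sheaf, and tensor $R\pi_*\sG$ with their Koszul complex. By hypothesis the result has no hypercohomology in positive degrees. But its cohomology sheaves have finite support, and the one in degree $q$ is $R^q\pi_*\sG\otimes\sO_Z\ne0$.
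\end{proof}

\noindent{\it Proof of Theorem \ref{cases}.}
Take $c$ from Theorem \ref{general}, and let $\sG$ be one of the bundles $\sG_k$. We must show that $\sG$ is trivial. The ACM line bundles are permuted by $L\mapsto\omega\otimes L^{-1}$, so both $\sG$ and $\sG^\vee$ satisfy $(*_H)$. By Fujita's theorem, any given line bundle without intermediate cohomology is ACM for sufficiently ample $H$. Hence we may assume that $\sG\otimes L$ and $\sG^\vee\otimes L$ have no intermediate cohomology for finitely many such $L$, chosen independently of $\sG$ and $H$.

Both $\sG$ and $\sG^\vee$ are quotients of sums of copies of $\sO(-c)$. Thus $H^n(\sG\otimes L)=H^n(\sG^\vee\otimes L)=0$ whenever $\deg L>\deg\omega(c)$. With Lemma \ref{direct} we get the following.
\begin{itemize}
\item[$(\dagger)$] Fix a nonconstant morphism $\pi\colon X\to Y$ and a line bundle $L$ such that $L\otimes\pi^*\sO_Y(j)$ has no intermediate cohomology for $j\gg0$. For sufficiently ample $H$, the higher direct images of $\sG\otimes L$ and $\sG^\vee\otimes L$ vanish.
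\end{itemize}

(a) Let $y\in Y$ be the point which is blown up, and $\pi\colon X\to Y$ the composite map. A birational morphism of smooth projective varieties has derived direct image taking $\sO$ to $\sO$ and $\omega$ to $\omega$; see \cite{CR} for positive characteristic. So $(\dagger)$ applies to $L=\sO$ and $L=\omega$. By Grothendieck duality
$$R\mathcal Hom(\pi_*\sG,\omega_Y)\cong R\pi_*(\sG^\vee\otimes\omega)$$
is a sheaf. Hence $\sG'=\pi_*\sG$ is locally free, and likewise $\pi_*(\sG^\vee)$. The natural pairing between these two bundles is perfect outside a subset of codimension at least $2$, so it is perfect. The isomorphism $\pi^*\sG'\to(\pi^*\pi_*(\sG^\vee))^\vee$ factors through $\sG$, and comparing ranks gives $\sG\cong\pi^*\sG'$.

Now let $L$ be the pullback to $X$ of the ideal sheaf of the exceptional divisor over $y$. Then $R\pi_*L$ is the ideal sheaf $\mathcal I_y$, which has no intermediate cohomology because $\sO_Y$ has none. So we may assume
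$$H^1(Y,\sG'\otimes\mathcal I_y)=H^1(Y,\sG'^\vee\otimes\mathcal I_y)=0.$$
Thus $\sG'$ and $\sG'^\vee$ are generated at $y$ by global sections. If $g$ is their rank, we get maps $\sO_Y^g\to\sG'\to\sO_Y^g$ which are isomorphisms at $y$. The composite is a constant invertible matrix, so $\sG'$ is trivial.

(b) For a simple root $\alpha$ let $\pi_\alpha\colon X\to Y_\alpha$ be the corresponding $\PP^1$-bundle. Choose a line bundle $L$ of degree $-1$ on its fibers. All $L\otimes\pi_\alpha^*\sO(j)$ are acyclic, so $(\dagger)$ shows that $\sG\otimes L$ and $\sG^\vee\otimes L$ have no $H^1$ on any fiber. Hence $\sG$ is trivial on every fiber and is a pullback from $Y_\alpha$.

Let $\alpha_1,\dots,\alpha_n$ be a reduced word for the longest element of the Weyl group. Define the Bott--Samelson varieties by taking for $Z_0$ a point of $X$ and putting $Z_j=Z_{j-1}\times_{Y_{\alpha_j}}X$, mapped to $X$ by the second projection. By induction the pullback of $\sG$ to $Z_j$ is trivial. Since $Z_n\to X$ is birational, the projection formula shows that $\sG$ is trivial. \qed

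\begin{example}\label{counter}
The following examples delimit Theorems \ref{general} and \ref{cases}. In (2) and (3) the characteristic is $0$.

(1) If $H^1(\sO_X)\ne0$, a nonsplit extension of $\sO$ by $\sO$ satisfies $(*_H)$ for every $H$ and is not a sum of sheaves $\sO(kH)$. So on a non-minimal surface the criterion holds for sufficiently ample $H$ if and only if $H^1(\sO_X)=0$.

(2) Let $Q$ be the smooth quadric threefold and $\mathcal S$ its spinor bundle, of rank $2$ with $c_1=-1$. The only nonzero cohomology groups of the twists $\mathcal S(b)$ are $H^0$ for $b\ge1$ and $H^3$ for $b\le-3$. In each case the same group is nonzero for $\sO_Q(b)$. By the K\"unneth formula, the indecomposable bundle $\sO\boxtimes\mathcal S$ on $\PP^1\times Q$ satisfies $(*_H)$ for every $H$. So the $\sG_k$ need not be trivial, even on a homogeneous Fano variety.

(3) Let $X$ be the complete flag variety of type $G_2$, with $\alpha_1$ the short simple root, and let $H=\rho$ be the sum of the fundamental weights. Write $L(a,b)$ for the line bundle of weight $\lambda$ with $\lambda+\rho=(a,b)$. By Bott's theorem it has intermediate cohomology if and only if $ab<0$ and
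$$(a+b)(a+2b)(a+3b)(2a+3b)\ne0.$$
For $\delta\ge3$ the pairs $\pm(1,1-\delta)$ have this property, and it follows that $L(a,b)$ is ACM exactly when $|a-b|\le2$.

Let $\pi=\pi_{\alpha_1}$, and let $\sG=\pi^*\pi_*L(2,1)$, a bundle of rank $2$. There are exact sequences
$$0\to L(a-1,b+1)\to\sG\otimes L(a,b)\to L(a+1,b)\to0.$$
For $|a-b|\le2$, the only outer terms with intermediate cohomology are $L(1,-2)$ on the right and $L(-1,2)$, $L(-1,3)$ on the left. In all three cases $a=0$. Then $L(a,b)$ has degree $-1$ on the fibers of $\pi$, and the middle term is acyclic. So $\sG$ satisfies $(*_H)$. But $c_1(\sG)$ is the second fundamental weight, which is not a multiple of $H$. Hence Theorem \ref{cases} (b) does not extend to all ample $H$.
\end{example}

\begin{thebibliography}{BM11}

\bibitem[And]{And} R.~Anderson, \emph{A resolution of the diagonal for smooth projective toric varieties}, arXiv:2403.09653.

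\bibitem[Ara]{Ara} D.~Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, Duke Math. J. 121 (2004), 231--267.

\bibitem[BM08]{BM08} E.~Ballico and F.~Malaspina, \emph{A splitting criterion for vector bundles on blowing ups of the plane}, arXiv:0804.0098.

\bibitem[BM11]{BM11} E.~Ballico and F.~Malaspina, \emph{Regularity and cohomological splitting conditions for vector bundles on multiprojective spaces}, J. Algebra 345 (2011), 137--149.

\bibitem[BPS]{BPS} D.~Bayer, S.~Popescu and B.~Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. 534 (2001), 169--186.

\bibitem[BS]{BS} M.~K. Brown and M.~Sayrafi, \emph{A short resolution of the diagonal for smooth projective toric varieties of Picard rank 2}, Algebra Number Theory 18 (2024), no.~10.

\bibitem[CR]{CR} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011), 693--775.

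\bibitem[CM]{CM} L.~Costa and R.~M. Mir\'o-Roig, \emph{Cohomological characterization of vector bundles on multiprojective spaces}, J. Algebra 294 (2005), 73--96.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[EES]{EES} D.~Eisenbud, D.~Erman and F.-O. Schreyer, \emph{Tate resolutions for products of projective spaces}, Acta Math. Vietnam. 40 (2015), 5--36.

\bibitem[EFS]{EFS} D.~Eisenbud, G.~Fl{\o}ystad and F.-O. Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003), 4397--4426.

\bibitem[HHL]{HHL} A.~Hanlon, J.~Hicks and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, arXiv:2303.03763.

\bibitem[Hor]{Hor} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.

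\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Miy]{Miy} C.~Miyazaki, \emph{A cohomological criterion for splitting of vector bundles on multiprojective space}, Proc. Amer. Math. Soc. 143 (2015), 1435--1440.

\bibitem[Say]{Say} M.~Sayrafi, \emph{Splitting of vector bundles on toric varieties}, arXiv:2412.19793.

\bibitem[Sch]{Sch} F.-O. Schreyer, \emph{Horrocks splitting on Segre--Veronese varieties}, Math. Z. 300 (2022), 1351--1358; arXiv:1707.00249.

\bibitem[Yang]{Yang} J.~Yang, \emph{Constructing toric diagonal modules with short linear resolutions}, arXiv:2611.27025.

\bibitem[Yi]{Yi} X.~Yi, \emph{Generating systems, generalized Thomsen collections and derived categories of toric varieties}, arXiv:2506.23531.

\end{thebibliography}

\end{document}
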